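\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Alg}{\mathbb{A}}
\newcommand{\SW}{SW}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\SpinC}{\mathrm{Spin}^c}
\newcommand{\spinc}{\mathfrak{s}}
\newcommand{\met}{\mathsf{m}}
\newcommand{\cyl}{\mathsf{k}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\area}{\mathrm{area}}
\newcommand{\Adm}{\mathcal{P}}
\newcommand{\Emp}{\mathcal{E}}
\newcommand{\Base}{\mathcal{B}}
\newcommand{\Jac}{\mathcal{J}}
\newcommand{\Kers}{\mathcal{K}}

\title[Higher type adjunction inequalities by surgery]{Higher Type Adjunction Inequalities by Surgery on a Separating Curve}
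\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the higher type adjunction inequalities of
Ozsv\'ath and Szab\'o, for all four-manifolds with $b_2^+>0$. Surgery on
a curve which separates the given surface produces two disjoint surfaces,
each violating the ordinary adjunction inequality. A one-parameter count
of monopoles on the surgered manifold can then be evaluated in two ways,
and the inequalities follow by comparing the answers. The argument uses
no Floer theory and no moduli spaces with cylindrical ends.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

The purpose of this paper is to give a simpler proof of the adjunction
inequalities of Ozsv\'ath and Szab\'o~\cite{OS}. These sharpen the genus
bound of Kronheimer and Mrowka~\cite{KM} when a Seiberg-Witten invariant
is non-zero in positive degree. The original proof develops a Morse-Bott
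Floer theory for circle bundles over surfaces, starting from the
description of their flow lines in~\cite{MOY}. The proof given here takes
place on closed four-manifolds. Its ingredients are one surgery, the
estimate behind the ordinary adjunction inequality, and a sum formula
which we prove directly.

We first fix notation. Let $X$ be a closed, connected, oriented, smooth
four-manifold with $b_2^+(X)>0$, equipped with a homology orientation.
Given a $\SpinC$ structure $\spinc$, a metric $\met$ and a real self-dual
two-form $\eta$, the Seiberg-Witten equations are
\begin{equation}
\label{eq:SW}
D_A\Phi=0,\qquad f_A^+=q(\Phi)+\eta .
\end{equation}
Here $f_A$ is the Chern form of the determinant connection, representing
$c_1(\spinc)$. The quadratic map $q$ is normalized so that the
Weitzenb\"ock formula reads
\begin{equation}
\label{eq:Weitz}
\langle D_A^*D_A\Phi,\Phi\rangle=\langle\nabla_A^*\nabla_A\Phi,\Phi\rangle
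+\tfrac14\scal\,|\Phi|^2+\langle f_A^+,q(\Phi)\rangle ;
\end{equation}
thus $|q(\Phi)|=\sqrt2\pi|\Phi|^2$. Let
$\Alg(X)=\Z[U]\otimes\Lambda^*(H_1(X;\Z)/\mathrm{Tors})$, with $U$ in degree
two. Its elements give cohomology classes on the space of irreducible
configurations: $U$ gives the first Chern class of the base point bundle,
and a loop gives the class of the holonomy around it. Evaluation on the
moduli space, of dimension $d(\spinc)$, defines
$\SW_{X,\spinc}\colon\Alg(X)\to\Z$ (see~\cite{Morgan}, \cite{Salamon}).
We call $\spinc$ a \emph{basic class} if this function is non-zero.

Throughout, $\Sigma\subset X$ is a closed, connected, oriented, smoothly
embedded surface of genus $g>0$, whose homology class is non-torsion and
satisfies $[\Sigma]\cdot[\Sigma]\geq0$. We write $\sigma=\PD[\Sigma]$ and
\[
\kappa(\spinc)=-\langle c_1(\spinc),[\Sigma]\rangle+[\Sigma]\cdot[\Sigma],
\]
which is an even integer. If $x$ is a cohomology class, $x^+$ denotes the
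self-dual part of its harmonic representative. When $b_2^+(X)=1$, all
invariants are those of the component of $\{x\neq0\mid x^2\geq0\}$ which
contains $\sigma$. In other words, they are computed with
\begin{equation}
\label{eq:Chamber}
\langle\eta-c_1(\spinc)^+,\sigma^+\rangle_{L^2}>0 .
\end{equation}

We begin with the case $b_1(X)=0$.

\begin{theorem}
\label{thm:BOneZero}
Suppose that $b_1(X)=0$. Every basic class $\spinc$ with
$\kappa(\spinc)\geq0$ satisfies
\[
\kappa(\spinc)+2d(\spinc)\leq 2g-2 .
\]
If $b_2^+(X)>1$, then every basic class satisfies
\[
|\langle c_1(\spinc),[\Sigma]\rangle|+[\Sigma]\cdot[\Sigma]+2d(\spinc)\leq2g-2 .
\]
\end{theorem}

The general statement involves the map $\Alg(\Sigma)\to\Alg(X)$ induced by
inclusion, which we suppress from the notation. Fix an integer
$\ell\geq0$ and a symplectic basis $\{A_i,B_i\}_{i=1}^g$ of
$H_1(\Sigma;\Z)$ such that $A_1,\dots,A_\ell$ vanish in $H_1(X;\R)$.

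\begin{theorem}
\label{thm:Main}
Let $a\in\Alg(X)$, let $b\in\Alg(\Sigma)$ be homogeneous of degree $d(b)$,
and suppose that $\SW_{X,\spinc}(ab)\neq0$. If $\kappa(\spinc)\geq0$, then
\begin{equation}
\label{eq:Main}
\kappa(\spinc)+d(b)+\min\{d(b),\ell\}\leq2g-2 .
\end{equation}
If $b_2^+(X)>1$, then with no condition on $\kappa(\spinc)$ we have
\[
|\langle c_1(\spinc),[\Sigma]\rangle|+[\Sigma]\cdot[\Sigma]
+d(b)+\min\{d(b),\ell\}\leq2g-2 .
\]
\end{theorem}

Theorem~\ref{thm:BOneZero} is Theorem~1.1 of~\cite{OS}. The cases
$d(b)\leq\ell$ and $\ell=0$ of Theorem~\ref{thm:Main} are Theorems~1.3
and~1.4 of that paper.

\begin{remark}
Mu\~noz and Wang~\cite{MW} found a second proof, for $g\geq2$ and
$\kappa(\spinc)>0$, by computing the Floer homology ring of
$\Sigma\times S^1$. They obtain the term $2d(b)$ for $d(b)=\ell+1$ as
well; this follows from~\eqref{eq:Main} by parity. Other refinements appear
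in~\cite{Sung}. When $b_2^+(X)>1$, Theorem~\ref{thm:BOneZero} also follows
from the ordinary adjunction inequality and the recent simple type theorem
of He, Li and Wang (\cite{HLW}, as stated in \cite[Theorem~2.1]{LQ}). That
theorem does not apply when $b_2^+(X)=1$, and we make no use of it.
\end{remark}

As in~\cite{OS}, the inequalities come from a relation between the
invariants of $\spinc$ and of $\spinc-\sigma$, the structure with first
Chern class $c_1(\spinc)-2\sigma$.

\begin{theorem}
\label{thm:Relation}
Suppose that $\kappa(\spinc)\geq0$, and that $b\in\Alg(\Sigma)$ is a
homogeneous element for which~\eqref{eq:Main} fails. Then there is
$b'\in\Alg(\Sigma)$, homogeneous of degree $d(b)+\kappa(\spinc)$, such that
for all $a\in\Alg(X)$,
\[
\SW_{X,\spinc}(ab)=\SW_{X,\spinc-\sigma}(ab').
\]
\end{theorem}

Ozsv\'ath and Szab\'o prove such a relation for torsion classes and for
surfaces of negative square too. The inequalities do not need those cases,
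and we do not reprove them. The following deduction is theirs.

\medskip
\noindent{\bf Theorem~\ref{thm:Relation} $\Rightarrow$
Theorems~\ref{thm:Main} and~\ref{thm:BOneZero}.}
When $b_2^+(X)>1$ we are free to orient $\Sigma$ so that
$\langle c_1(\spinc),[\Sigma]\rangle\leq0$, so in both theorems it is
enough to prove the first assertion. Suppose that $\SW_{X,\spinc}(ab)\neq0$
and that~\eqref{eq:Main} fails. Since
$\kappa(\spinc-\sigma)\geq\kappa(\spinc)$ and $d(b')\geq d(b)$, the same is
true of the pair $(\spinc-\sigma,b')$. By induction $\spinc-n\sigma$ is a
basic class for every $n\geq0$. Now fix $(\met,\eta)$
satisfying~\eqref{eq:Chamber}. It satisfies~\eqref{eq:Chamber} for every
$\spinc-n\sigma$ as well. But for fixed $(\met,\eta)$, only finitely many
$\SpinC$ structures with $d\geq0$ admit solutions. As $\sigma$ is
non-torsion, this is a contradiction.

If $b_1(X)=0$, take $\ell=g$ and $b=U^{d(\spinc)/2}$.
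Then~\eqref{eq:Main} forces $d(\spinc)<g$, so the minimum in it equals
$d(\spinc)$. \hfill$\Box$
\medskip

The idea behind Theorem~\ref{thm:Relation} is the following. After blowing
up, $\Sigma$ has square zero. Cut it into two pieces along a curve, and
perform surgery on $X$ along that curve. The new manifold $X'$ contains the
two capped-off pieces $S_1$ and $S_2$, together with a sphere $F$ meeting
each of them once. For a suitable $\SpinC$ structure all three surfaces
violate the ordinary adjunction inequality, so stretching the metric around
any one of them empties the moduli space. We count solutions along a path
from a metric stretched around $F$ to one stretched around $S_i$. The count
is the same for $i=1,2$, because the disjoint surfaces $S_1$ and $S_2$ can
be stretched simultaneously. On the other hand, for each $i$ the manifold
$X'$ is a sum of $X$ with $S_i\times S^2$ along a graph, and this expresses
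the count as an invariant of $X$. One gets $\spinc$ for $i=2$, and
$\spinc-\sigma$ for $i=1$.

\begin{remark}
The resulting formula, Proposition~\ref{prop:Split}, is modeled on a
relation for Heegaard Floer cobordism maps which Zemke~\cite{Zemke} proved
modulo two using link Floer homology. Evaluating a one-parameter count by
wall-crossing in a summand is an idea of Ruberman~\cite{Ruberman}. The use
of surfaces which violate the adjunction inequality as end points for such
counts, and of their disjointness, comes from Konno~\cite{Konno}. The Euler
class which appears in our sum formula is the one found
in~\cite{SympThom}. Our proof of that formula combines a variant of
Furuta's finite-dimensional approximation~\cite{Furuta} with the method of
B\"ar and Dahl~\cite{BD} for following Dirac operators through surgeries.
\end{remark}

The paper is organized as follows. Section~\ref{sec:Examples} contains two
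examples. In Section~\ref{sec:Relations} we state the splitting formula and
deduce Theorem~\ref{thm:Relation} from it. The one-parameter counts are
defined in Section~\ref{sec:Secondary}. In Section~\ref{sec:Surgery} we
perform the surgery and prove the splitting formula, assuming the sum
formula. Section~\ref{sec:Pinching} constructs the metrics needed for the
sum formula, and Section~\ref{sec:Sum} proves it.

\section{Examples}
\label{sec:Examples}

Nothing in this section is used later. Let $X=\Sigma\times S^2$, and let
$\spinc_{e,m}$ be the twist of the canonical $\SpinC$ structure by the line
bundle of degree $e$ on $\Sigma$ and $m$ on $S^2$. Then
$\kappa(\spinc_{e,m})=2g-2-2e$. The invariants are given by the
wall-crossing formula~\cite{LL}, \cite{OT}.

\subsection{Sharpness}
For $0\leq e\leq g-1$ we have $\SW_{X,\spinc_{e,0}}(U^e)=\pm1$, which is
equality in~\eqref{eq:Main} with $\ell=0$. The stabilization of
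Section~\ref{sec:Relations} raises each of $g$, $d(b)$ and $\ell$ by one,
and so preserves equality. Further examples, with $b_2^+>1$, are
in~\cite[Section~2]{OS}.

\subsection{The splitting formula in genus two}
Let $g=2$, $e=1$ and $m\geq-1$. The invariant of $\spinc_{1,m}$ takes the
value $(m+1)^2$ on $U$, and the value $m+1$ on each $A_iB_i$, up to a common
sign. Since $\spinc_{1,m}-\sigma=\spinc_{1,m-1}$,
Proposition~\ref{prop:Split} below becomes the identity
$(m+1)^2-(m+1)=m^2+m$.

\section{From the splitting formula to relations}
\label{sec:Relations}

We derive Theorem~\ref{thm:Relation} from the following special case, which
is proved in Section~\ref{sec:Surgery}. Here and below, a sign $\pm$ is
independent of $a$.

\begin{prop}[Splitting formula]
\label{prop:Split}
Suppose that $[\Sigma]\cdot[\Sigma]=0$ and $\kappa(\spinc)\geq0$, and that
$2g-\kappa(\spinc)=4h$ for an integer $h\geq1$. Then for every symplectic
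basis $\{A_i,B_i\}$ of $H_1(\Sigma;\Z)$ and every $a\in\Alg(X)$,
\[
\SW_{X,\spinc}\Big(a\prod_{i\leq h}(U-A_iB_i)\Big)
=\pm\,\SW_{X,\spinc-\sigma}\Big(a\prod_{i>h}(U+A_iB_i)\Big).
\]
\end{prop}

We also use two connected sum formulas. The first is the simplest case of
the blow-up formula~\cite{FS}, \cite{Salamon}: if $\widehat\spinc$ extends
$\spinc$ to $\widehat X=X\#\overline{\mathbb{CP}}^2$, and its Chern class is
$\pm1$ on the exceptional sphere, then
$\SW_{\widehat X,\widehat\spinc}=\SW_{X,\spinc}$. (For $b_2^+=1$ one uses
corresponding components.) The second is also well known
(compare~\cite[Section~2]{OS}). We will obtain it in Section~\ref{sec:Sum}
at no extra cost.

\begin{prop}
\label{prop:Stabilize}
Suppose that $[\Sigma]\cdot[\Sigma]=0$ and $\kappa(\spinc)\geq0$. Let
$X'=X\#(S^1\times S^3)$, let $\spinc'$ extend $\spinc$, and let $\tau$ be the
class of $S^1\times\{\mathrm{pt}\}$. Then for $a\in\Alg(X)$ we have
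$\SW_{X',\spinc'}(a\tau)=\pm\SW_{X,\spinc}(a)$ and $\SW_{X',\spinc'}(a)=0$.
\end{prop}

\noindent{\bf Propositions~\ref{prop:Split} and~\ref{prop:Stabilize}
$\Rightarrow$ Theorem~\ref{thm:Relation}.}
Blow up $[\Sigma]\cdot[\Sigma]$ points of $\Sigma$. The proper transform has
dual class $\widehat\sigma=\sigma-\sum E_j$ and square zero. Choose
$\widehat\spinc$ with $c_1(\widehat\spinc)=c_1(\spinc)-\sum E_j$. Then
$\kappa$ is unchanged, and
$c_1(\widehat\spinc-\widehat\sigma)=c_1(\spinc-\sigma)+\sum E_j$. By the
blow-up formula we may therefore assume that $[\Sigma]\cdot[\Sigma]=0$. Put
\[
e=g-1-\tfrac12\kappa(\spinc),\qquad d=d(b).
\]
The failure of~\eqref{eq:Main} means that
\begin{equation}
\label{eq:Fails}
d>e\qquad\text{and}\qquad d+\ell>2e .
\end{equation}

Call a homogeneous element of $\Alg(\Sigma)$ \emph{movable} if it satisfies
the conclusion of Theorem~\ref{thm:Relation}. This depends only on its
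degree and its image in $\Alg(X)$, and the movable elements of a given
degree form a group. There are two operations which raise each of $g$, $e$
and $\ell$ by one, and preserve $\kappa$.

\begin{itemize}
\item \emph{Adding a trivial handle} to $\Sigma$ inside a small ball. The
two new basis elements vanish in $H_1(X)$. If $b$ is movable for the new
surface, then it is movable for the old one: set these elements equal to
zero in $b'$.
\item \emph{Stabilizing}, that is, forming the connected sum of
$(X,\Sigma)$ with $(S^1\times S^3,\ S^1\times\text{unknot})$. The new basis
elements are $\alpha,\tau$, where $\alpha$ vanishes in $H_1(X')$. If $b\tau$
is movable after stabilizing, then $b$ is movable: by
Proposition~\ref{prop:Stabilize}, it suffices to set $\alpha=0$ in
$(b\tau)'$ and to take the coefficient of $\tau$, up to sign.
\end{itemize}

For classes $A,B$ with intersection number one, write $y(A,B)=U-AB$. We
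claim that
\begin{equation}
\label{eq:Movable}
\prod_{i=1}^p y(A_i',B_i')\ \text{ is movable if }p\geq1\text{ and }2p>e,
\end{equation}
for any $p$ mutually orthogonal pairs $(A_i',B_i')$. Indeed, such pairs
extend to a symplectic basis. After adding $2p-e-1$ trivial handles we have
$2g-\kappa=4p$, and Proposition~\ref{prop:Split} applies with $h=p$.

It remains to reduce to~\eqref{eq:Movable}. Stabilizing and replacing $b$ by
$b\tau$ preserves~\eqref{eq:Fails}, so we may assume that $d>0$. We may also
assume that $b$ is a monomial,
\[
b=U^m\prod_{j\in J}A_jB_j\prod_{i\in I}C_i,\qquad
C_i\in\{A_i,B_i\},\quad I\cap J=\emptyset .
\]
If $J$ contains an index $j\leq\ell$, then $b$ vanishes in $\Alg(X)$ and there
is nothing to prove. Otherwise put $n=m+|J|$ and $r=|I|$, so that $d=2n+r$.
Call a pair of the basis \emph{spare} if its first element vanishes in
$H_1(X;\R)$ and its index is not in $I\cup J$. There are at least
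$\max\{\ell-r,0\}$ spare pairs. If this number is less than $n$, add
$k=n-\max\{\ell-r,0\}$ trivial handles. The inequality $d>e$ survives,
because
\[
d-k=n+\max\{\ell,r\}\geq\tfrac12(d+\ell)>e .
\]
So we may assume that $d>e$ and that there are $n$ spare pairs.

Now stabilize once for each $i\in I$, obtaining new pairs $(\alpha_i,\tau_i)$.
Up to sign, $b\prod_i\tau_i$ is a product of $p=n+r$ factors of the forms
$U$, $A_jB_j$ and $C_i\tau_i$. Moreover $2p=d+r$ exceeds the new value of
$e$. Assign a different spare pair $(A,B)$ to each factor of the first two
kinds. In the algebra of the ambient manifold we have
\begin{gather*}
U=y(A,B),\qquad A_jB_j=y(A,B)-y(A_j,B_j),\\
C_i\tau_i=y(\alpha_i-C_i,\tau_i)-y(\alpha_i,\tau_i).
\end{gather*}
The pairs coming from different factors are orthogonal. Multiplying out, we
express $b\prod_i\tau_i$ as an integer combination of elements of the
form~\eqref{eq:Movable}. Hence it is movable, and so is $b$. \hfill$\Box$

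\section{Secondary invariants}
\label{sec:Secondary}

In this section $W$ is a closed, oriented four-manifold with a $\SpinC$
structure of first Chern class $c$, and $\sigma\in H^2(W;\R)$ is a class with
\begin{equation}
\label{eq:Sigma}
\sigma\neq0,\qquad\sigma^2=0,\qquad c\cdot\sigma\leq0 .
\end{equation}
Then $\sigma^+\neq0$ for every metric. The following definition lets us treat
all values of $b_2^+$ at once.

\begin{defn}
A \emph{wall form} for $z=(\met,\eta)$ is a closed two-form $f$ with $f^+=\eta$
and $[f]=c-r\sigma$ for some $r\geq0$. Let $\Adm$ be the set of those $z$ which
have no wall form. Let $\Emp\subset\Adm$ be the subset for
which~\eqref{eq:SW} has no solution.
\end{defn}

By Hodge theory, $z\in\Adm$ exactly when the harmonic part of $\eta$ misses
the ray $\{c^+-r\sigma^+\mid r\geq0\}$. So $\Adm$ is open, and its points
admit no reducible solutions. If $b_2^+(W)=1$, then $\Adm$ is the
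chamber~\eqref{eq:Chamber}. In general, adding positive multiples of
$\sigma^+$ to $\eta$ preserves $\Adm$, and moves any compact family into the
contractible set~\eqref{eq:Chamber}. Hence $\Adm$ is connected and simply
connected.

Let $\Emp_0$ and $\Emp_1$ be path components of $\Emp$. The parameterized
moduli space over a generic path in $\Adm$ from $\Emp_0$ to $\Emp_1$ is a
closed, oriented manifold of irreducible solutions. Evaluation on it defines
\[
\delta(\Emp_0,\Emp_1)\colon\Alg(W)\longrightarrow\Z .
\]
As $\Adm$ is simply connected, the usual cobordism argument shows that this
does not depend on the path.

Components of $\Emp$ are supplied by the estimate of Kronheimer and
Mrowka~\cite{KM}. Write $\scal_-=\max\{-\scal,0\}$ and
\[
I(z)=\int_W\Big(\frac{\scal_-}{4\pi}+3|\eta|\Big)^2 .
\]

\begin{lemma}
\label{lem:Energy}
If $f$ is a wall form for $z$, or the Chern form of a solution for $z$, then
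$\|f\|_{L^2}^2\leq I(z)-c^2$.
\end{lemma}

\begin{proof}
Put $w=\scal_-/(4\sqrt2\pi)$. For a solution, integrating~\eqref{eq:Weitz}
gives $\int\langle f^+,q\rangle\leq\int w|q|$, where $q=f^+-\eta$. Therefore
\[
\int|f^+|^2\leq\int\big((w+|\eta|)|f^+|+w|\eta|\big),
\]
and hence $\int|f^+|^2\leq\int(w+2|\eta|)^2\leq\frac12 I(z)$. This last bound
is obvious for a wall form. Finally $\|f\|^2=2\|f^+\|^2-[f]^2$, and
$[f]^2\geq c^2$ by~\eqref{eq:Sigma}.
\end{proof}

Let $C\subset W$ be a connected, oriented surface with a fixed product
neighborhood $C\times D$ and a fixed metric $\met_C$ of constant curvature.
Put $\chi_-(C)=\max\{2g(C)-2,0\}$, and suppose that
\begin{equation}
\label{eq:Violates}
\langle\sigma,[C]\rangle=0,\qquad|\langle c,[C]\rangle|>\chi_-(C).
\end{equation}
Fix a metric $\cyl_1$ on the disk $D$ whose interior contains a flat
cylinder of area one. For $L\geq1$ let $\cyl_L$ be obtained by lengthening
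the cylinder to area $L$. We say that $z$ is \emph{adapted} to $C$ if on
$C\times D$ its metric is $\met_C+\cyl_1$ and its perturbation vanishes. In
this case $z(L)$ denotes the result of replacing $\cyl_1$ by $\cyl_L$.

\begin{lemma}
\label{lem:Stretch}
If $z$ is adapted to $C$, then $z(L)\in\Emp$ for all $L\geq L_0$, where $L_0$
depends only on an upper bound for $I(z)$. These points lie in a path
component $\Emp_C$ which is independent of $z$. If two surfaces $C$ and $C'$
as above have disjoint neighborhoods, then $\Emp_C=\Emp_{C'}$.
\end{lemma}

\begin{proof}
Let $f$ be a wall form or the Chern form of a solution for $z(L)$. Its integral
over each slice $C\times\{\mathrm{pt}\}$ is $\langle c,[C]\rangle$. By the
Cauchy-Schwarz inequality, the cylinder contributes at least
$L\langle c,[C]\rangle^2/\area(C)$ to $\|f\|^2$. By the Gauss-Bonnet formula,
it contributes $L\chi_-(C)^2/\area(C)$ to $I(z(L))$. So
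Lemma~\ref{lem:Energy} gives
\[
L\,\frac{\langle c,[C]\rangle^2-\chi_-(C)^2}{\area(C)}\leq I(z)-c^2,
\]
which bounds $L$. Any two adapted pairs are joined by a path of adapted pairs,
along which $I$ is bounded. This proves the first two assertions.

For the third, take $z$ adapted to both surfaces and stretch the two
cylinders independently. The same inequality holds with one term on the left
for each surface, so $z(L,L')\in\Emp$ once $\max\{L,L'\}$ is large. For large
$L$, pass from $z(L,1)$ to $z(L,L)$ and then to $z(1,L)$.
\end{proof}

\section{Surgery on a separating curve}
\label{sec:Surgery}

We now prove Proposition~\ref{prop:Split}. Choose a neighborhood
$\Sigma\times D^2\subset X$, and a parallel copy $\Sigma'$ of $\Sigma$ outside
it. Every symplectic basis is realized by a standard system of curves, so we
can write
\[
\Sigma=\Sigma_1\cup(\gamma\times[-1,1])\cup\Sigma_2,
\]
where $\gamma$ is a circle, $\Sigma_2$ has genus $h_2=h$ and carries the first
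$h$ pairs of the basis, and $\Sigma_1$ has genus $h_1=g-h$ and carries the
others. The hypotheses say that
\[
\langle c_1(\spinc),[\Sigma]\rangle=2h_2-2h_1,\qquad h_1\geq h_2\geq1 .
\]

Put $B^3=[-1,1]\times D^2$. Let $D_1,D_2\subset\partial B^3=S^2$ be its two end
disks, so that $\gamma\times B^3$ meets $\Sigma_i\times D^2$ along
$\gamma\times D_i$. Let $X'$ be obtained from $X$ by replacing
$\gamma\times B^3$ with $D_0\times S^2$, where $D_0$ is a disk with boundary
$\gamma$. Since $\gamma$ is null-homologous, $H_1(X')=H_1(X)$; so
$\Alg(X')=\Alg(X)$.

The manifold $X'$ contains the sphere $F=\{0\}\times S^2$ and the closed
surfaces $S_i=\Sigma_i\cup D_0$. They have product neighborhoods $D_0\times F$
and $S_i\times D_i$, and the neighborhoods of $S_1$ and $S_2$ are disjoint.
Orient $S_1$ as $\Sigma$, orient $S_2$ as $-\Sigma$, and orient $F$ so that
$F\cdot S_1=1$. Then
\[
[\Sigma']=[S_1]-[S_2],\qquad F\cdot S_2=1 .
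\]
On $X'$ we write $\sigma=\PD[\Sigma']$. This class is non-zero over $\R$, and
it vanishes on $F$, $S_1$ and $S_2$.

There are two ways of recovering $X$ from $X'$. Let
\[
Z_i=(D_0\times F)\cup(S_i\times D_i).
\]
The complement of $Z_i$ in $X'$ is also the complement in $X$ of
\[
H_i=(\Sigma_i\times D^2)\cup(\gamma\times B^3).
\]
At the same time $Z_i$ is a subset of the ruled surface $R_i=S_i\times F$, where
its complement is $H_i'=\Sigma_i\times(S^2-\operatorname{int}D_i)$. Both $H_i$
and $H_i'$ are regular neighborhoods of a spine of $\Sigma_i$, which is a wedge
of $2h_i$ circles. The identification of their boundaries extends to a
diffeomorphism $H_i\to H_i'$, by absorbing the collar $\gamma\times B^3$. Thus,
for each $i$, $X'$ is the sum of $X$ and $R_i$ along a graph.

Next we choose a $\SpinC$ structure on $X'$. The restriction of $\spinc$ to the
complement of $\gamma\times B^3$ extends over $X'$, with Chern class zero on
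$F$. Add $\PD[S_2]$ to such an extension, and then add a multiple of $\PD[F]$,
so as to obtain $\spinc'$ with
\[
\langle c_1(\spinc'),[F]\rangle=2,\qquad
\langle c_1(\spinc'),[S_2]\rangle=-2h_2 .
\]
Outside $Z_2$ the structure $\spinc'$ agrees with $\spinc_2=\spinc$. Since
$[S_2]=[S_1]-[\Sigma']$, outside $Z_1$ it agrees with $\spinc_1=\spinc-\sigma$.
Also
\[
\langle c_1(\spinc'),[S_1]\rangle=-2h_2+\langle c_1(\spinc),[\Sigma]\rangle=-2h_1 .
\]

It follows that~\eqref{eq:Sigma} holds for $(X',\spinc')$, and that $F$, $S_1$
and $S_2$ all satisfy~\eqref{eq:Violates}. Give $F$ the round metric of area
one, and $S_i$ a constant curvature metric of area $h_i$. For the disks $D$ of
Section~\ref{sec:Secondary}, use slightly smaller disks inside $D_0$, $D_1$ and
$D_2$. We obtain components $\Emp_F$, $\Emp_{S_1}$ and $\Emp_{S_2}$.

For an oriented surface $S$ with symplectic basis $\{A_j,B_j\}$, let
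$\xi(S)=\prod_j(U+A_jB_j)$. The next two sections prove the following.

\begin{prop}[Sum formula]
\label{prop:Sum}
For $i=1,2$ and all $a\in\Alg(X)$,
\[
\delta(\Emp_F,\Emp_{S_i})(a)=\pm\,\SW_{X,\spinc_i}\big(a\,\xi(S_i)\big).
\]
\end{prop}

\noindent{\bf Proposition~\ref{prop:Sum} $\Rightarrow$
Proposition~\ref{prop:Split}.}
By Lemma~\ref{lem:Stretch} we have $\Emp_{S_1}=\Emp_{S_2}$, so the left-hand
side does not depend on $i$. With our orientations,
$\xi(S_1)=\prod_{j>h}(U+A_jB_j)$ and $\xi(S_2)=\prod_{j\leq h}(U-A_jB_j)$.
\hfill$\Box$

\section{Pinching along a graph}
\label{sec:Pinching}

Fix $i$, and drop it from the notation $R_i$, $S_i$, $h_i$, $H_i$, $H_i'$ and
$\spinc_i$. Let $M=X\sqcup R$. Let $K\subset M$ be the union of the two copies
of the graph, so that $H\sqcup H'$ is a regular neighborhood of $K$. Loops and
closed surfaces in $M$ can be moved off $H\sqcup H'$, and
$H^1(M;\Z)=H^1(M-K;\Z)$. The real intersection form of $X'$ is the orthogonal
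sum of those of $X$ and $R$. The structure $\spinc'$ is the sum of $\spinc$ and
the structure on $R$ whose Chern class is $2$ on $F$ and $-2h$ on $S$.

\subsection{The data on $X$ and on $R$}
Choose a metric on $X$ whose scalar curvature is positive on $H$; this is
possible because $H$ embeds in $S^4$. Let $\Omega=X-\operatorname{int}H$. A
harmonic two-form which vanishes on $\Omega$ has no periods, and so is zero.
Consequently, every self-dual harmonic form is the harmonic part of a self-dual
form supported in the interior of $\Omega$. In particular we can choose $\eta$
with such support so that our data on $X$ lie in $\Adm$.

On $R=S\times F$ we use a family of product metrics $\met_t$, for $t\in\R$.

\begin{itemize}
\item For $|t|\leq1$, $\met_t$ is the product of the chosen constant curvature
metrics. Its scalar curvature is $8\pi/h>0$.
\item For $t\geq1$ we change only the metric on $F$, and only inside $D_i$. We
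keep $\area(F)\geq1$, and arrange that for $t\geq2$ the metric on the smaller
disk is $\cyl_{t-1}$.
\item For $t\leq-1$ we change only the metric on $S$, and only inside $D_0$. We
keep $\area(S)\geq h$, and arrange that for $t\leq-2$ the metric on the smaller
disk is $\cyl_{|t|-1}$.
\end{itemize}

All these metrics are K\"ahler, and they agree on $H'$. Let $\omega_0$ be the
K\"ahler form multiplied by a non-negative bump function supported in the
interior of $H'-K$. We take it non-zero, but so small that
\begin{equation}
\label{eq:Small}
\sqrt2\pi|\omega_0|\leq\tfrac18\scal\qquad\text{on }H'.
\end{equation}
Put $\phi(t)=\max\{-1,\min\{t,1\}\}$.

\begin{lemma}
\label{lem:Ruled}
For $t\neq0$, the equations on $R$ with data $(\met_t,\phi(t)\omega_0)$ have no
solution.
\end{lemma}

\begin{proof}
The positive spinor bundle is $\Lambda\oplus(\Lambda\otimes K_R^{-1})$, where
$K_R$ is the canonical bundle and $\Lambda$ has degree $-1$ on $S$ and $0$ on
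$F$. The perturbation has type $(1,1)$. So by Witten's description of solutions
on a K\"ahler surface (\cite{Witten}, \cite[Chapter~7]{Morgan}), a solution
makes $\Lambda$ holomorphic, and its spinor is given by holomorphic sections of
$\Lambda$ and $K_R\otimes\Lambda^{-1}$. These bundles have negative degree on
every copy of $S$ and of $F$ respectively, so the spinor vanishes. Pairing
$f_A^+=\phi(t)\omega_0$ with the K\"ahler form now shows that
$2\,\area(S)-2h\,\area(F)$ is a positive multiple of $\phi(t)$. But this number
is $\leq0$ for $t>0$, and $\geq0$ for $t<0$.
\end{proof}

\subsection{The data on $X'$}
We use the surgery theorem of Gromov and Lawson~\cite{GL} (see also
\cite[Theorem~3.1]{RS}) in its local form. \emph{Suppose that the scalar
curvature is positive near a framed sphere of codimension at least three. Then
the surgered manifold has a metric which is unchanged outside an arbitrarily
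small neighborhood of the sphere, and whose scalar curvature is positive where
it has been changed.}

Let $M_n\subset M$ be the complements of a sequence of regular neighborhoods
shrinking to $K$. Using collars, embed $M_n$ in $X'$, extending the given
embedding of $M-(H\sqcup H')$. The manifold $H$ is built from a $0$-handle and
$1$-handles. Multiplying these by an interval gives a cobordism from $M$ to $X'$
built from a $1$-handle and $2$-handles. So $X'$ is obtained from $M$ by
surgeries of codimension four and three, all performed outside $M_n$. Hence
there are metrics $\met_{n,t}$ on $X'$ which agree with the chosen ones on
$M_n$, and which on the neck $X'-M_n$ are independent of $t$ and have positive
scalar curvature. This is all that we need to know about the neck. For large
$n$, put
\[
z_{n,t}=(\met_{n,t},\ \eta+\phi(t)\omega_0).
\]

In the next lemma the $n$th term of each sequence lives on
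$(X',\met_{n,t_n})$, where $t_n$ is a convergent sequence. We pass to
subsequences freely.

\begin{lemma}
\label{lem:Limit}
\begin{enumerate}
\item Let $f_n$ be closed two-forms, bounded in $L^2$. Then they converge weakly,
on compact subsets of $M-K$, to a closed $L^2$ form $f$ on $M$. Their periods
over surfaces in $M-K$ converge to those of $f$.
\item Suppose in addition that $f_n=f_{A_n}$ and that $\sup|f_n^+|$ is bounded.
Then after gauge transformations the $A_n$ converge, uniformly on compact
subsets of $M-K$, to a connection $A$ on $M$ which is of class $W^{1,p}$ for all
$p<\infty$.
\item Suppose in addition that $\Phi_n$ are spinors for which
$\|\nabla_{A_n}\Phi_n\|_{L^2}$ and $\|\Phi_n\|_{L^2(M_n)}$ are bounded. Then they
converge to a spinor $\Phi\in W^{1,2}(M)$, weakly in $W^{1,2}$ and strongly in
$L^2$ on compact subsets of $M-K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $K$ has codimension at least three, there are cut-off functions
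$\chi_\epsilon$, vanishing near $K$ and equal to one outside its
$\epsilon$-neighborhood, with $\|d\chi_\epsilon\|^2_{L^2}=O(\epsilon)$.
Multiplying test sections by them, we see that a linear first-order equation
between $L^2$ sections which holds on $M-K$ holds on $M$. The weak limit $f$ is in
$L^2$ and is closed on $M-K$, so it is closed on $M$. Periods are computed by
pairing with Thom forms, so they converge. This proves (1).

In (2), elliptic estimates for $d\oplus(\,\cdot\,)^+$ bound $f_n$ locally in
$L^p$, and show that $f\in L^p(M)$. In local Coulomb gauges the $A_n$ are then
bounded in $W^{1,p}$, so they converge to a connection on $M-K$ with Chern form
$f$. By (1), $f$ represents the first Chern class on $M$, so it is also the Chern
form of a $W^{1,p}$ connection on $M$. The two connections differ by a closed
one-form on $M-K$. As $H^1(M;\R)=H^1(M-K;\R)$, this form is gauge equivalent to
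the restriction of a smooth closed form on $M$.

Part (3) follows from Rellich's theorem and the first sentence of the proof,
applied to the equation defining $\nabla_A\Phi$.
\end{proof}

If the $(A_n,\Phi_n)$ solve~\eqref{eq:SW}, then the hypotheses of the lemma hold.
Indeed, $\scal_-$ and the perturbation vanish on the neck, so the bounds given by
the maximum principle, by~\eqref{eq:Weitz} and by Lemma~\ref{lem:Energy} are
independent of $n$. The limit is a weak solution on $M$ with bounded spinor, and so
is gauge equivalent to a smooth solution.

\begin{lemma}
\label{lem:Path}
For large $n$, the path $z_{n,t}$, $-1\leq t\leq1$, lies in $\Adm$, starts in
$\Emp_F$, and ends in $\Emp_S$.
\end{lemma}

\begin{proof}
The points $z_{n,-2}$ and $z_{n,2}$ are adapted to $F$ and to $S$ respectively,
and $I(z_{n,t})$ is bounded independently of $n$ for bounded $t$. By
Lemma~\ref{lem:Stretch} there is a $T$, independent of $n$, with
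$z_{n,-T}\in\Emp_F$ and $z_{n,T}\in\Emp_S$.

Suppose that for infinitely many $n$ there is a wall form for some $z_{n,t_n}$ with
$|t_n|\leq T$, in the class $c_1(\spinc')-r_n\sigma$. Apply
Lemmas~\ref{lem:Energy} and~\ref{lem:Limit}(1). The $r_n$ converge, because
$\sigma$ is non-zero on some surface in $\Omega$. The limit is then a wall form on
$X$, contrary to the choice of $\eta$. So $z_{n,t}\in\Adm$ for $|t|\leq T$ and
large $n$.

Likewise, a sequence of solutions with $1\leq|t_n|\leq T$ would converge to a
solution on $R$, contrary to Lemma~\ref{lem:Ruled}. So $z_{n,t}\in\Emp$ in this
range.
\end{proof}

\section{The sum formula}
\label{sec:Sum}

By Lemma~\ref{lem:Path}, $\delta(\Emp_F,\Emp_S)$ counts the solutions
$(t,A,\Phi)$ of
\[
D_A\Phi=0,\qquad f_A^+=\eta+t\omega_0+q(\Phi),\qquad|t|\leq1,
\]
for the fixed metric $\met_{n,0}$, with $n$ large. We reduce this count, and the
count which defines $\SW_{X,\spinc}$, to finite dimensions, and compare the results
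as $n\to\infty$. As usual, the count of zeros of a Fredholm section is unchanged by
a deformation whose total zero set is compact and irreducible. It is also unchanged
by restricting to a submanifold on which some of the equations hold transversally.
All constants below are independent of $n$.

\subsection{A quadratic term of finite rank}
Let $\omega_1,\dots,\omega_N$ be self-dual forms supported in the interior of
$\Omega$, and put $Q_j(\Phi)=\langle q(\Phi),\omega_j\rangle_{L^2}$. For
$0\leq\lambda\leq1$, consider
\begin{equation}
\label{eq:Deformed}
D_A\Phi=0,\qquad
f_A^+=\eta+t\omega_0+(1-\lambda)q(\Phi)+\lambda\sum_jQ_j(\Phi)\,\omega_j ,
\end{equation}
with $|t|\leq1$. Consider also the same equations on $X$, without the term
$t\omega_0$.

\begin{lemma}
\label{lem:FiniteRank}
The $\omega_j$ can be chosen so that, on all solutions of~\eqref{eq:Deformed} over
$X'$ or $X$, the quantities $\sup|\Phi|$, $\|\nabla_A\Phi\|_{L^2}$ and
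$\|f_A\|_{L^2}$ are bounded independently of $n$, $t$ and $\lambda$. For large $n$
there are no solutions with $t=\pm1$.
\end{lemma}

\begin{proof}
Outside $\Omega$ the scalar curvature is positive and $\eta$ vanishes. Integrating
\eqref{eq:Weitz} and using~\eqref{eq:Small}, we get
\begin{equation}
\label{eq:Basic}
\|\nabla_A\Phi\|^2+\int_{\Omega^c}\frac{\scal}{8}|\Phi|^2
+(1-\lambda)\|q(\Phi)\|^2+\lambda\sum_jQ_j(\Phi)^2\leq C\int_\Omega|\Phi|^2,
\end{equation}
where $C$ does not depend on the $\omega_j$. Since
$|\nabla q(\Phi)|\leq\mathrm{const}\cdot|\Phi|\,|\nabla_A\Phi|$, it follows that
$q=q(\Phi)$ satisfies
\[
\|q\|_{W^{1,1}(\Omega)}\leq C_1\|q\|_{L^1(\Omega)},
\]
again with a constant independent of the $\omega_j$. The self-dual forms on $\Omega$
which satisfy this inequality and have $\|q\|_{L^1}=1$ have compact closure in
$L^1$. Each point of the closure has pairing greater than one with some test form.
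By compactness we can choose finitely many $\omega_j$ so that the inequality implies
\[
\sum_j\langle q,\omega_j\rangle_{L^2}^2\geq\|q\|_{L^1(\Omega)}^2 .
\]
With this choice, the left side of~\eqref{eq:Basic} is at least a fixed positive
multiple of $(\int_\Omega|\Phi|^2)^2$. So $\int_\Omega|\Phi|^2$ is bounded, and with
it every term in~\eqref{eq:Basic}. This bounds $\|f_A^+\|_{L^2}$, and hence
$\|f_A\|_{L^2}$.

The $Q_j(\Phi)$ being bounded, \eqref{eq:Weitz} gives
$\Delta|\Phi|^2\leq C_2|\Phi|^2$ everywhere, and $\Delta|\Phi|^2\leq0$ outside
$\Omega$. Thus $|\Phi|$ attains its maximum on $\Omega$. There it is controlled by
the $L^2$ norm of $\Phi$ on a fixed neighborhood of $\Omega$, which
\eqref{eq:Basic} bounds.

Finally, suppose that solutions with $t=\pm1$ exist for infinitely many $n$. By
Lemma~\ref{lem:Limit} they have a limit $(\lambda,A,\Phi)$. On $R$, the pair
$(A,\sqrt{1-\lambda}\,\Phi)$ then contradicts Lemma~\ref{lem:Ruled}.
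\end{proof}

With these bounds the usual compactness argument applies to~\eqref{eq:Deformed}.
The equation for reducibles does not involve $\lambda$, so there are none. Both
counts may therefore be computed with $\lambda=1$. Fix $\rho$ so that the vector
$Q(\Phi)\in\R^N$ has length less than $\rho$ on all solutions.

\subsection{The connections}
Let $m=b_2^+(X)$. Choose self-dual forms $\nu_1,\dots,\nu_m$, supported in the
interior of $\Omega$, whose harmonic parts on $X$ form a basis. For $x\in\R^N$
consider the linear equation
\begin{equation}
\label{eq:Linear}
f_A^+=\eta+\sum_jx_j\omega_j+\sum_ku_k\nu_k+t\omega_0
\end{equation}
in the unknowns $A$, $u\in\R^m$ and $t\in\R$. On $X$, where the last term is
omitted, it is solvable for exactly one value $u=u(x)$.

On $X'$, for large $n$, it is solvable for exactly one pair $(u_n(x),t_n(x))$. To
see this it suffices, since $b_2^+(X')=m+1$, to show that the harmonic parts of the
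$\nu_k$ and $\omega_0$ are independent. If they were not, there would be exact forms
$f_n$ with $f_n^+=\sum u_k\nu_k+t\omega_0$ and $|u|^2+t^2=1$. These have
$\|f_n\|^2=2\|f_n^+\|^2$, so Lemma~\ref{lem:Limit}(1) would give such a form on $M$.
That is impossible, as $\omega_0$ pairs non-trivially with the K\"ahler form.

The same argument, applied to solutions of~\eqref{eq:Linear} divided by
$|(u_n,t_n)|$, shows that $(u_n,t_n)$ is bounded for $|x|\leq\rho$. On $R$ we have
$c_1^+=0$. So another application of Lemma~\ref{lem:Limit}(1) gives
\[
(u_n(x),t_n(x))\longrightarrow(u(x),0)\qquad\text{uniformly for }|x|\leq\rho .
\]
In particular the constraint $|t|\leq1$ is automatic for large $n$.

Let $\Base$ be the space of pairs $(x,[A])$ solving~\eqref{eq:Linear} on $X$, with
$|x|\leq\rho$, and let $\Base_n$ be the corresponding space for $X'$. Fix a reference
connection $A_0$ on $M$, and loops in $\Omega$ forming a basis of
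$H_1(X)/\mathrm{Tors}$. The coordinate $x$ and the holonomies of $A-A_0$ identify both
$\Base$ and $\Base_n$ with the product of a ball and a torus. We identify $\Base_n$
with $\Base$ in this way.

Similarly, let $\Jac$ be the torus of gauge classes of connections on $R$ with
$f_A^+=0$. It is parameterized by the holonomies around a basis of loops in
$S\subset R-H'$. Taking the same holonomies on $X'$ defines a map
$j_n\colon\Base\to\Jac$. By Lemma~\ref{lem:Limit}(2), if $\beta_n\to\beta$ in $\Base$
and $j_n(\beta_n)\to\theta$, then the connections on $X'$ given by $\beta_n$ converge
modulo gauge to the connection on $M$ given by $(\beta,\theta)$.

\subsection{The spinors}
Choose base points $p\in\Omega$ and $p'\in R-H'$. On $M$ we divide by the gauge
transformations which equal one at $p$ and $p'$. On $X'$ we divide by those which
equal one at $p$. By prescribing the parallel transport along a fixed path from $p$ to
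$p'$, we may restrict on $X'$ too to transformations which equal one at both points.
The circle of constant gauge transformations remains, and acts on spinors with weight
one.

We need test spinors which transform correctly under these groups. Let $\psi$ be a
spinor supported in a small ball in $M-K$. Join the points of the ball to the base
point of its component by a smooth family of paths in $M-K$, and put
\[
\psi_A(y)=\exp\Big(-\int^y(A-A_0)\Big)\,\psi(y).
\]
This is equivariant under based gauge transformations. It depends only on the
restriction of $A$ to a compact subset of $M-K$, so it makes sense on $X'$ for large
$n$. For each $A$ such spinors span a dense subspace of $L^2(M)$.

Since $\Base\times\Jac$ is compact, we can choose finitely many negative test spinors
$\psi^1,\dots,\psi^k$ so that
\[
\widehat D_A(\Phi,v)=D_A\Phi-\sum_jv_j\psi^j_A,\qquad v\in\C^k,
\]
is surjective on $M$ for every connection in $\Base\times\Jac$. Its kernels form a
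complex vector bundle $\Kers=\Kers_X\oplus\Kers_R$ over $\Base\times\Jac$, with one
summand for each component of $M$; correspondingly $v=(v_X,v_R)$. Next choose finitely
many positive test spinors $\varphi^j$ so that the map
\[
\iota(\Phi,v)=\big(v,\ \langle\Phi,\varphi^j_A\rangle_{L^2}\big)\in\C^l
\]
is injective on each fiber. It is invariant under based gauge transformations, so it
embeds $\Kers$ in a trivial bundle. The same formulas on $X'$ define kernels
$\Kers_n(\beta)$, for $\beta\in\Base$, and maps $\iota\colon\Kers_n(\beta)\to\C^l$.

\begin{lemma}
\label{lem:Kernels}
For large $n$, the operator $\widehat D_A$ on $X'$ is surjective for all
$\beta\in\Base$, and $\iota$ is injective on $\Kers_n(\beta)$. Orthogonal projection in
$\C^l$ is an isomorphism
\[
\Kers_n(\beta)\longrightarrow\Kers(\beta,j_n(\beta)).
\]
On unit vectors it changes the values of $\iota$ and $Q$ by amounts which tend to zero
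as $n\to\infty$, uniformly in $\beta$.
\end{lemma}

\begin{proof}
For $(\Phi,v)\in\Kers_n(\beta)$, formulas~\eqref{eq:Weitz}, \eqref{eq:Small}
and~\eqref{eq:Linear} give
\[
\|\nabla_A\Phi\|^2+\int_{\Omega^c}\frac{\scal}{8}|\Phi|^2
\leq C\Big(\int_\Omega|\Phi|^2+|v|^2\Big).
\]
So the expression in parentheses is the square of a norm on $\Kers_n(\beta)$. Take any
sequence of vectors $w_n\in\Kers_n(\beta_n)$ of norm one in this sense. After passing to
a subsequence, $(\beta_n,j_n(\beta_n))$ has a limit $(\beta,\theta)$. By
Lemma~\ref{lem:Limit}, $w_n$ converges to some $w\in\Kers(\beta,\theta)$, strongly in
$L^2$ on compact subsets of $M-K$. Hence $w\neq0$, and
\[
\iota(w_n)\to\iota(w)\neq0,\qquad Q(w_n)\to Q(w).
\]
The sequence was arbitrary. It follows that for large $n$ both $\iota$ and the projection
are injective, and that the uniform estimates hold.

In particular $\dim\Kers_n(\beta)\leq\operatorname{rank}\Kers$. The Dirac index
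$(c_1^2-\operatorname{sign})/8$ is the same for $X'$ as for $M$, so the index of
$\widehat D_A$ on $X'$ equals $\operatorname{rank}\Kers$. Therefore the dimensions agree,
and $\widehat D_A$ is surjective.
\end{proof}

\subsection{Conclusion}\mbox{}\par\nobreak\medskip

\noindent{\bf Proof of Proposition~\ref{prop:Sum}.}
In~\eqref{eq:Deformed} with $\lambda=1$, introduce the variables $x$, $u$, $v$ together
with the equations $x=Q(\Phi)$, $u=0$, $v=0$. The system then consists of these three,
of~\eqref{eq:Linear}, and of $\widehat D_A(\Phi,v)=0$. The last two equations cut out the
bundle $\Kers_n$ transversally. So $\delta(\Emp_F,\Emp_S)$ is the count of zeros, modulo
the circle, of the equivariant map
\[
\Psi_n=\big(u_n(x),\ x-Q(\Phi),\ v\big)\colon\Kers_n\longrightarrow\R^m\oplus\R^N\oplus\C^k .
\]
In the same way, $\SW_{X,\spinc}$ is the count of zeros of
$\Psi_X=(u(x),x-Q(\Phi),v_X)$ on $\Kers_X$. In each case the complement of the zero
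section is connected, so the orientation is determined up to one overall sign.

Consider $\Psi=(\Psi_X,v_R)$ on $\Kers$. The Dirac operators on $R$ parameterized by
$\Jac$ are injective, by~\eqref{eq:Weitz}. So $v_R$ is an injective bundle map on
$\Kers_R$, and its cokernel is the bundle $V\to\Jac$ of cokernels of these operators. By
Lemma~\ref{lem:FiniteRank}, the zeros of $\Psi$ and of the $\Psi_n$ have $|x|<\rho$ and
bounded image in $\C^l$. Choose a disk bundle in $\Kers$ of radius greater than this
bound. On its boundary and on its zero section, $|\Psi|$ has a positive lower bound.

Identify $\Kers_n$ with the restriction of $\Kers$ to the graph of $j_n$, using
Lemma~\ref{lem:Kernels}. On the disk bundle $\Psi_n-\Psi$ tends to zero uniformly. Thus
for large $n$ the linear homotopy from $\Psi_n$ to $\Psi$ has no zeros on the boundary or
on the zero section, and the two maps have the same count. The zero cycle of $\Psi$ is the
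zero cycle of $\Psi_X$, cut down by the Euler class of $j_n^*V$. Since the circle acts on
$V$ with weight one, we conclude that
\[
\delta(\Emp_F,\Emp_S)(a)=\pm\,\SW_{X,\spinc}\Big(a\sum_jU^{h-j}\,c_j(j_n^*V)\Big),
\]
where $h=-c_1^2[R]/8$ is the rank of $V$.

It remains to compute the Chern classes. Let $\{A_j,B_j\}$ be a symplectic basis for $S$,
and $\{A_j^*,B_j^*\}$ the dual basis of $H^1(R)$. Regard $A_j$ and $B_j$ as holonomy
classes on $\Jac$. The universal line bundle on $R\times\Jac$, based at $p'$, has first
Chern class $\Theta=\sum_j(A_j^*A_j+B_j^*B_j)$. Hence
$\Theta^2=-2\sum_jA_j^*B_j^*A_jB_j$ and $\Theta^3=0$. As $c_1$ takes the value $2$ on $F$,
the index theorem for families gives
\[
\operatorname{ch}(V)=-\int_Re^{c_1/2+\Theta}=h+\sum_jA_jB_j .
\]
This is the Chern character of a sum of line bundles with Chern classes $A_jB_j$. The
cohomology of $\Jac$ is torsion-free, so $c(V)=\prod_j(1+A_jB_j)$. Finally, $j_n$ pulls the
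holonomy class of a loop in $S$ back to the holonomy class of the same loop in
$H_1(X')=H_1(X)$. The Euler class is therefore $\prod_j(U+A_jB_j)=\xi(S)$.
\hfill$\Box$
\medskip

\noindent{\bf Proof of Proposition~\ref{prop:Stabilize}.}
Run the same argument with $R=S^1\times S^3$, carrying its product metric of positive
scalar curvature, and with a point in place of the graph. Now $b_2^+(X')=b_2^+(X)$, and we
omit $t$, $\omega_0$ and Lemma~\ref{lem:Ruled}. The second paragraph of the proof of
Lemma~\ref{lem:Path} shows that the pinched data lie in $\Adm$ for large $n$, so they compute
$\SW_{X',\spinc'}$. The torus $\Jac$ is the circle of holonomies around $\tau$, and holonomy
identifies $\Base_n$ with all of $\Base\times\Jac$, rather than with a graph. The Dirac
operators on $R$ are invertible, so $V=0$. The zero cycle of $\Psi$ is thus the product of
the zero cycle of $\Psi_X$ with $\Jac$. The classes from $\Alg(X)$ are pulled back from the
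first factor, while $\tau$ evaluates to $\pm1$ on the second. This gives both formulas.
\hfill$\Box$

\end{document}
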